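# Soliton damping by out-of-plane spin waves in 1D antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The damping of solitons in tetramethyl ammonium manganese chloride (TMMC) is studied with both spin-wave polarizations and the full Zeeman coupling retained, at leading order in $1/S$. In the planar approximation, the sine-Gordon soliton found above the ordering temperature $T_N$ is transparent to magnons and moves without friction. We show that this property does not survive in the three-component model. Below a crossover field $B_c$ the friction is strictly positive on both sides of $T_N$. Apart from finitely many values of the anisotropy, it follows the same parameter-free activated law at low temperature in both cases. Above $T_N$ we obtain the scattering matrix at any field from convergent series, and the weak-field friction as an explicit integral with a uniformly controlled error. The ballistic regime is recovered only for $B>B_c$. The consequences for the central peak are given.

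## I. Introduction

Quasi-one-dimensional magnets are among the few materials in which thermally excited solitons can be observed [1]. In TMMC, an easy-plane antiferromagnet, a field applied in the plane confines the reversals of the staggered magnetization to narrow walls. Their motion produces a central peak in neutron scattering, which is usually described by an ideal gas of ballistic solitons [2].

Whether the motion is ballistic depends on how a soliton scatters thermal magnons. Villares Ferrer, Caldeira and Pires [3] examined this question for TMMC with the collective coordinate theory of Ref. [4], keeping the spins in the easy plane. Below $T_N$ they found a double sine-Gordon (2SG) soliton that reflects magnons, and they computed its damping numerically for weak fields. Above $T_N$ they found a reflectionless sine-Gordon (SG) soliton with infinite mobility. They proposed the change of regime at $T_N$ as an experimental signature.

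The out-of-plane component is known to change the energy and mass of the soliton, and to turn it out of the plane at a crossover field $B_c$ [5,6]. It is also known that perturbations which spoil transparency produce a viscosity; the perturbative theory is reviewed in Ref. [7]. Exact reflection coefficients have since been obtained for precessing antiferromagnetic walls [8], and by Shen, Tserkovnyak and Kim for a field along the easy axis [9]. In both problems an axial symmetry reduces the scattering to one equation. Transparent walls have been shown to feel a non-Markovian force [10] and to reflect at the next order in the quantum expansion [11]. TMMC has no axial symmetry in an in-plane field, and its two magnon branches are coupled inside the soliton. We know of no nonperturbative treatment of the resulting friction.

Here we treat this two-channel problem. For $B<B_c$ we prove that the friction is positive on both sides of $T_N$ and find its low-temperature law. Above $T_N$ we also determine it at every field. The soliton there has a finite mobility at the same order in $1/S$ at which Ref. [3] found an infinite one. The positivity proofs use the link between transparency and the absence of branching at complex poles, an idea from the theory of Darboux transformations [12].

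Section II describes the model and its solitons. The mobility below and above $T_N$ is obtained in Sec. III. Section IV deals with the dynamical structure factor, and Sec. V contains the conclusions.

## II. The model for TMMC

We start from the chain hamiltonian used in Ref. [3],

$$H=\sum_i\left[J\,\mathbf S_i\!\cdot\!\mathbf S_{i+1}+A(S_i^z)^2-g\mu_BB\,S_i^x-g\mu_BB_\perp(-1)^iS_i^y\right],\tag{1}$$

with $J=13.4$ K, $S=5/2$, $A/J=0.01$–$0.02$ and $g=2.01$. The mean field $B_\perp$ of the neighbouring chains is positive below $T_N$ and zero above it. We regard it as a given parameter.

Energies and temperatures will be measured in units of $\Delta=g\mu_BB$, times in units of $\hbar/\Delta$, and lengths in units of $2JS/\Delta$ lattice spacings. For $A\ll J$ and $\Delta\ll JS$, the uniform magnetization can be eliminated in favour of the unit staggered vector $\mathbf n$ [2,13]. The action, in units of $\hbar$, is then $(S/2)\int\mathcal L\,dz\,dt$ with

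$$\mathcal L=\tfrac12|\dot{\mathbf n}+\hat{\mathbf x}\times\mathbf n|^2-\tfrac12|\mathbf n'|^2-\tfrac12a\,n_z^2+\epsilon\,n_y,\tag{2}$$

$$a=\left(\frac{B_c}{B}\right)^2,\qquad g\mu_BB_c=S\sqrt{8AJ},\qquad\epsilon=\frac{4JS\,g\mu_BB_\perp}{\Delta^2}.$$

The parameters above give $B_c\approx70$–$100$ kOe.

Put $\mathbf n=(\cos\theta\sin\Phi,\cos\theta\cos\Phi,\sin\theta)$. Up to a constant and a total time derivative,

$$\begin{aligned}\mathcal L={}&\tfrac12(\dot\theta^2-\theta'^2-a\sin^2\theta)+\tfrac12\cos^2\theta\,(\dot\Phi^2-\Phi'^2-\sin^2\Phi)\\&+\epsilon\cos\theta\cos\Phi+(\theta+\sin\theta\cos\theta)\sin\Phi\;\dot\Phi.\end{aligned}\tag{3}$$

Setting $\theta\equiv0$ gives the 2SG and SG models and discards the last, gyroscopic, term. Their static solitons are still exact solutions of (3). They satisfy $\Phi_s'^2=\sin^2\Phi_s+2\epsilon(1-\cos\Phi_s)$. With $m=\sqrt{1+\epsilon}$, they are

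$$\cot\frac{\Phi_s}{2}=-\frac{\sqrt\epsilon}{m}\sinh mz\quad(T<T_N),\qquad\sin\Phi_s=\operatorname{sech}z\quad(T>T_N).\tag{4}$$

We take $a>1$, that is $B<B_c$, until the end of Sec. III.

## III. Soliton mobility

Write $\Phi=\Phi_s+\varphi(z)e^{-i\omega t}$ and $\theta=i\chi(z)e^{-i\omega t}$. To first order, $\Psi=(\varphi,\chi)$ obeys

$$\Psi''=\mathcal V\,\Psi,\qquad\mathcal V=\begin{pmatrix}V_1-\omega^2&2\omega\sin\Phi_s\\2\omega\sin\Phi_s&V_2-\omega^2\end{pmatrix},\tag{5}$$

$$V_1=1-2\sin^2\Phi_s+\epsilon\cos\Phi_s,\qquad V_2=a-2\epsilon-2\sin^2\Phi_s+3\epsilon\cos\Phi_s.$$

The planar theory keeps only the upper left entry. Far from the soliton there are two independent branches, with gaps $m_1=m$ and $m_2=\sqrt{a+\epsilon}$ and wave numbers $p_j=(\omega^2-m_j^2)^{1/2}$. We write $k=p_1$. Since $\mathcal V$ is real and symmetric, the flux-normalized scattering matrix $\mathsf S$ of the open channels is unitary.

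At leading order in $1/S$, magnons do not interact with each other and the soliton is heavy. The force on it then follows from the usual momentum balance [4,14]. If the soliton moves with a small velocity $v$, scattering conserves $\omega'=\omega-vp$, and

$$F=\int\frac{d\omega'}{2\pi}\sum_{\alpha\beta}|\mathsf S_{\alpha\beta}|^2(p_\beta-p_\alpha)\,n_B(\omega'+vp_\beta).$$

Here $n_B$ is the Bose function, and $p_\beta$ and $p_\alpha$ are the signed incoming and outgoing momenta. They run over the same set, so unitarity gives $\sum|\mathsf S_{\alpha\beta}|^2[f(p_\beta)-f(p_\alpha)]=0$ for any $f$. Using this for $f=p$ and $f=p^2$, we find $F=-\eta v$ with

$$\eta=\frac1{4\pi}\int_m^\infty d\omega\left(-\frac{\partial n_B}{\partial\omega}\right)\Sigma(\omega),\qquad\Sigma=\sum_{\alpha\beta}|\mathsf S_{\alpha\beta}|^2(p_\alpha-p_\beta)^2.\tag{6}$$

The mobility is $1/\eta$. The damping constant is $\gamma=\eta/M$, where $M$ is the soliton mass. Always $0\le\Sigma\le16\omega^2$. For $\omega<m_2$ we have $\Sigma=8k^2\mathcal R(k)$, where $\mathcal R$ is the reflection coefficient.

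Equations (5) and (6) are our starting point, and no further physical approximation is made in this section. Two features of (5) will be used on both sides of $T_N$.

**Continuation to complex $z$.** Under $z\to z+i\pi/m$, $\cos\Phi_s$ is unchanged and $\sin\Phi_s$ changes sign. For $\omega>m_2$, a plane wave $e^{ipz}$ in channel $j$ is the leading term of a solution $e^{ipz}\sum_{n\ge0}\mathbf c_ne^{-nmz}$. The recursion for $\mathbf c_n$ is solvable because $(ip-nm)^2$ is not real for $n\ge1$. The series converges for large $\operatorname{Re}z$, since formal power series solutions converge at a singular point of the first kind [15]. Only even $n$ occur in component $j$, and only odd $n$ in the other. Hence

$$\Psi(z+i\pi/m)=\pm e^{-\pi p/m}\sigma_z\Psi(z),\tag{7}$$

where $\sigma_{x,z}$ denote Pauli matrices and the sign is fixed by $j$. The same relation holds for the corresponding solution at $\operatorname{Re}z\to-\infty$.

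Suppose a wave crosses the soliton with neither reflection nor change of branch. Then one solution satisfies (7) at both ends. Continuing it from the real axis to $\operatorname{Im}z=\pi/m$ gives the same function whether we pass to the right or to the left of the poles of $\mathcal V$. Such a solution therefore returns to itself along a loop enclosing all the poles in this strip.

At a distance $\zeta$ from a pole, we shall find

$$\mathcal V=2/\zeta^2+C/\zeta+U_0+U_1\zeta+\dots$$

This is a regular singular point, so a solution that is single valued near it is meromorphic. Its Laurent series starts with $\zeta^{-1}$ or $\zeta^2$. Solutions of the second kind always exist. For the first kind, $\Psi=\mathbf d/\zeta+\mathbf d_0+\mathbf d_1\zeta+\dots$, the first two orders give

$$\mathbf d_0=-\tfrac12C\mathbf d,\qquad\mathbf d_1=\left(\tfrac14C^2-\tfrac12U_0\right)\mathbf d.$$

The next order requires $\mathcal O\mathbf d=0$, where

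$$\mathcal O=\tfrac14C^3-\tfrac12(CU_0+U_0C)+U_1.\tag{8}$$

Thus, if $\mathcal O$ is invertible, every solution that is single valued near the pole vanishes there like $\zeta^2$.

**The magnon threshold.** For small $k$ the second channel is closed, with decay rate $\kappa=(a-1-k^2)^{1/2}$. The potentials approach their limits exponentially. There are therefore solutions $F^\pm(k)\simeq(e^{\pm ikz},0)$ and $G^\pm\simeq(0,e^{\mp\kappa z})$ at $z\to\pm\infty$ that are analytic in $k$ near zero. The scattering state is determined by

$$F^-(-k)+rF^-(k)+cG^-=\tau F^+(k)+c'G^+.$$

Matching values and derivatives at $z=0$ gives four linear equations for $r,\tau,c,c'$. Their determinant vanishes at $k=0$ exactly when (5) has a nonzero bounded solution at $\omega=m$. In that case we call $a$ *exceptional*.

If $a$ is not exceptional, the four unknowns are analytic near $k=0$, where $r=-1$ and $\tau=c=c'=0$. Hence $\mathcal R=1-|\tau|^2=1-O(k^2)$. In (6), frequencies away from the threshold give exponentially smaller terms as $T\to0$. Using $k^2\simeq2m(\omega-m)$, we obtain

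$$\eta=\frac4\pi\,mT\,e^{-m/T}\,[1+O(T)].\tag{9}$$

This is the friction of a perfect mirror. It contains neither the anisotropy nor the spin.

To count exceptional values at fixed $\epsilon$, consider

$$Q_a[\Psi]=\int\left(|\Psi'|^2+\Psi\cdot\mathcal V\big|_{\omega=m}\Psi\right)dz=Q_1[\Psi]+(a-1)\int\chi^2\,dz\tag{10}$$

on real pairs for which $\varphi'$, $\chi$ and $\chi'$ are square integrable. A bounded threshold solution $\Psi_*$ belongs to this space and is $Q_a$-orthogonal to all of it. Its component $\chi_*$ is not zero, since otherwise (5) would force $\varphi_*=0$.

Suppose $Q_a$ is negative definite on a space $Y$. Then $Q_a\le0$ on the span of $Y$ and $\Psi_*$, with equality only on multiples of $\Psi_*$. By (10), $Q_{a'}$ is negative definite on this larger space for every $a'<a$. So, as $a$ decreases, *each exceptional value adds a negative direction*.

### A. Soliton mobility for $T<T_N$

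Here $\epsilon>0$. We assume that the planar soliton is stable. The condition $a>2+5\epsilon$ is sufficient, since it makes $V_2$ positive.

By (4), the strip $0<\operatorname{Im}z<\pi/m$ contains two poles,

$$mz_\pm=\pm\rho+i\pi/2,\qquad\cosh\rho=m/\sqrt\epsilon.$$

The function $u=\cos\Phi_s$ satisfies $u'^2=u^4+2\epsilon u^3+O(u^2)$. At either pole this gives $u=\nu/\zeta-\epsilon/2+O(\zeta)$ with $\nu=\pm1$. Writing $\sin\Phi_s=\beta_{-1}/\zeta+\beta_0+\dots$, we get $\beta_{-1}^2=-1$ and $2\beta_{-1}\beta_0=\epsilon\nu$. Therefore

$$C=-\epsilon\nu\sigma_z+2\omega\beta_{-1}\sigma_x,\qquad C^2=\epsilon^2-4\omega^2,$$

$$U_0=-\omega^2+2\omega\beta_0\sigma_x+O(1),\qquad U_1=O(\omega).$$

The terms $\omega^2C$ cancel in (8), leaving $\mathcal O=-2\epsilon\nu\,\omega^2+O(\omega)$. So $\mathcal O$ is invertible at both poles for large complex $\omega$.

Suppose that $\Sigma$ vanishes on a set of frequencies with an accumulation point in $(m_2,\infty)$. At each of them, all four incoming waves cross without reflection or change of branch. Every solution then returns to itself around the pair of poles. The matrix describing continuation along this loop is an entire function of $\omega$, so it is the identity for all complex $\omega$.

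Choose $\omega=i\Omega$ with $\Omega$ large and positive, and take a nonzero solution vanishing like $\zeta^2$ at $z_+$. It is single valued around $z_+$ and around the pair, and hence around $z_-$. Since $\mathcal O$ is invertible, it also vanishes like $\zeta^2$ at $z_-$.

On the horizontal segment joining the poles, $\sin\Phi_s=ib$ with $b$ real. There $\cos\Phi_s$ is real, with $|\cos\Phi_s|\le1+|b|$. The matrix $\mathcal V$ is thus real and symmetric on the segment. For a constant $K$ depending only on $a$ and $\epsilon$,

$$\mathcal V\ \ge\ 2b^2-2\Omega|b|+\Omega^2-K(1+|b|)\ \ge\ \tfrac13(b^2+\Omega^2)-K(1+|b|).$$

This is positive for large $\Omega$. But multiplying (5) by $\bar\Psi$ and integrating along the segment gives $\int(|\Psi'|^2+\bar\Psi\cdot\mathcal V\Psi)\,dz=0$, a contradiction.

The zeros of $\Sigma$ above $m_2$ are therefore isolated, and

$$\eta>0\quad\text{for all }T>0,\ \epsilon>0,\ a>1.\tag{11}$$

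For the low-temperature law, note that the potential matrix in $Q_1$ is bounded in norm by an exponentially decaying function $U(z)$. Require $\Psi$ to vanish at finitely many closely spaced points of a large interval $[-Z,Z]$, including its ends. Then $Q_1\ge0$ on each inner interval by the Poincaré inequality. On the outer intervals we use Bargmann's estimate [16],

$$\int_Z^\infty U|\Psi|^2dz\le\int_Z^\infty(z-Z)U\,dz\int_Z^\infty|\Psi'|^2dz,\qquad\Psi(Z)=0,\tag{12}$$

whose first factor on the right is less than one for large $Z$. Hence $Q_1$ has finitely many negative directions. For each $\epsilon$, the law (9) holds for all but finitely many $a>1$.

### B. Soliton mobility for $T>T_N$

Now $\epsilon=0$ and $m=1$. With $s=\operatorname{sech}z$ and $L=-d^2/dz^2-2s^2$, Eq. (5) reads

$$(L+1-\omega^2)\varphi+2\omega s\chi=0,\qquad(L+a-\omega^2)\chi+2\omega s\varphi=0.\tag{13}$$

The operator $L$ is reflectionless. Its only bound state is $s$, with eigenvalue $-1$, so the soliton is stable for $a>1$. All the friction comes from the coupling.

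#### 1. Absence of transparent frequencies

There is a single pole in the strip, at $z=i\pi/2$. Near it $s=-i(1/\zeta-\zeta/6+\dots)$, so

$$C=-2i\omega\sigma_x,\qquad U_0=\operatorname{diag}(1,a)-\omega^2-\tfrac23,\qquad U_1=-C/6.$$

Substitution in (8) gives

$$\mathcal O=C\left[-\omega^2-\left(\tfrac{1+a}2-\omega^2-\tfrac23\right)-\tfrac16\right]=ia\omega\,\sigma_x.\tag{14}$$

This vanishes for the isotropic chain, $a=0$, which is integrable. For $a>1$ and $\omega>0$ it is invertible.

Suppose that, at some $\omega>\sqrt a$, a wave $e^{ipz}$ in channel $j$ crosses with neither reflection nor change of branch. The solution is single valued around the pole, and so it vanishes there. By (7), its $j$th component times $e^{-ipz}$ is entire and $i\pi$-periodic. This function tends to nonzero constants as $\operatorname{Re}z\to\pm\infty$, so it is a nonzero constant by Liouville's theorem. That contradicts its zero at $i\pi/2$.

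Every incoming wave is thus partly scattered into a mode of different momentum. We conclude that

$$\Sigma(\omega)>0\ \text{ for every }\omega>\sqrt a,\qquad\eta>0\ \text{ for all }T>0\text{ and }0<B<B_c.\tag{15}$$

#### 2. Low temperatures

Even and odd functions can be treated separately. In terms of $\psi_\pm=(\varphi\pm\chi)/\sqrt2$,

$$Q_1=\int\left[\psi_+'^2+2s(1-s)\psi_+^2\right]dz+\int\left[\psi_-'^2-2s(1+s)\psi_-^2\right]dz.$$

The first integral is positive for $\psi_+\ne0$. So is the second, for nonzero $\psi_-$ of definite parity with $\psi_-(0)=\psi_-(\pi/2)=0$. To see this, note that on $(0,\pi/2)$ the lowest Dirichlet eigenvalue is $4$, while $2s(1+s)<4$. On $(\pi/2,\infty)$ we use (12) with

$$\int_{\pi/2}^\infty(z-\pi/2)(4e^{-z}+8e^{-2z})\,dz=4e^{-\pi/2}+2e^{-\pi}<1.$$

A space on which $Q_1\le0$ therefore has dimension at most one in the odd sector, and at most two in the even sector.

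In the odd sector, $Q_a[(\tanh z,0)]=0$. This pair and a bounded odd solution would span a two-dimensional space on which $Q_a=0$, and hence $Q_1\le0$. So there is no bounded odd solution.

In the even sector, $Q_a[(s,0)]=-2$ for every $a$. Two exceptional values would add two more negative directions, giving three in all. So there is at most one.

There is none for $a>3$. Put $\lambda=4/(a-2)<4$. From $L\ge-1$ and $4s|\varphi\chi|\le\lambda s^2\varphi^2+(a-2)\chi^2$, we get

$$Q_a\ge\int\left[\varphi'^2-(2+\lambda)s^2\varphi^2\right]dz.$$

An expansion in Legendre polynomials of $\tanh z$ gives $\int\varphi'^2\ge6\int s^2\varphi^2$ for even $\varphi$ with $\int s^2\varphi=0$. If $\varphi=0$, then $Q_a\ge(a-2)\int\chi^2$. So $Q_a$ is positive definite on a subspace of codimension one in the even sector. A bounded even solution, together with $(s,0)$, would contradict this.

The mirror law (9) thus holds, with $m=1$, for every $B<B_c/\sqrt3$. Between $B_c/\sqrt3$ and $B_c$ it holds with at most one exception.

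#### 3. Arbitrary fields

Let $w=1/(1+e^{2z})$. We look for a solution of (13) whose component $j$ is $e^{ipz}f(w)$ and whose other component is $e^{ipz}s\,g(w)$. Here $p=\pm p_j$, and $\tilde p$ will denote the wave number of the other channel. Since $s^2=4w(1-w)$, the equations become

$$w(1-w)f''+(1-ip-2w)f'+2f=2\omega g,$$

$$4w(1-w)\left[w(1-w)g''+(2-ip-4w)g'\right]+\left[(1-ip)^2+\tilde p^2+4ipw\right]g=2\omega f.$$

With $f_0=1$ and $g_{-1}=g_{-2}=0$, the Taylor coefficients follow from

$$\begin{aligned}\left[(2n+1-ip)^2+\tilde p^2\right]g_n&=2\omega f_n+\left[8(n^2-1)-4ipn\right]g_{n-1}-4(n-2)(n+1)g_{n-2},\\(n+1)(n+1-ip)f_{n+1}&=(n-1)(n+2)f_n+2\omega g_n.\end{aligned}\tag{16}$$

The nearest other singular point is $w=1$. The series therefore converge geometrically at the centre of the soliton, $w=1/2$. As a check, at $a=0$ they terminate and give the transparent waves $e^{ikz}(1-ik\tanh z,\ \omega s)$ and $e^{i\omega z}(is,\ \tanh z)$.

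Let $\mathbf F(z)$ have as its columns the two solutions with $p=p_j$, divided by $\sqrt{p_j}$. Let $\tilde{\mathbf F}$ be the same matrix with $p=-p_j$. For $z>0$, the odd and even solutions are $\tilde{\mathbf F}-\mathbf Fs_o$ and $\tilde{\mathbf F}-\mathbf Fs_e$, where

$$s_o=\mathbf F(0)^{-1}\tilde{\mathbf F}(0),\qquad s_e=\mathbf F'(0)^{-1}\tilde{\mathbf F}'(0).$$

The reflection and transmission matrices are $r=-(s_e+s_o)/2$ and $\tau=(s_o-s_e)/2$, so that

$$\Sigma=2\sum_{ij}\left[|r_{ij}|^2(p_i+p_j)^2+|\tau_{ij}|^2(p_i-p_j)^2\right].\tag{17}$$

For $1<\omega<\sqrt a$, we use $p=i\kappa$ in the second column of both matrices and keep only $i=j=1$. By flux conservation, the inverses exist except at embedded bound states, which are at most countable and do not affect (6). Equations (6), (16) and (17) give the friction at every $B<B_c$ and every $T$.

#### 4. Weak fields

Let $a$ be large, and consider first $\omega\le a^{1/4}$. Eliminating $\chi$ from (13) gives

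$$(L-k^2)\varphi=sWs\,\varphi,\qquad W=4\omega^2(L+a-\omega^2)^{-1},\qquad\|W\|=O(\omega^2/a).$$

The unperturbed odd and even waves are defined by

$$u_o+iu_e=e^{ikz}(\tanh z-ik)/\omega.$$

They satisfy $u_ou_e'-u_o'u_e=k$ and $|u_{o,e}|\le1$, and for $z\ge0$ also $|u_e|\le k(1+z)$.

On the half line, the standing-wave Green functions are $G_o=-u_o(z_<)u_e(z_>)/k$ and $G_e=u_e(z_<)u_o(z_>)/k$. Both are bounded by $1+z+z'$, so the operators $sG_{o,e}s$ are bounded uniformly in $k$. The equation $\varphi=u+GsWs\varphi$ can then be solved by iteration in each sector. Its behaviour at large $z$ gives the additional phase shift,

$$k\tan\delta=\left(su,\;W(1-sGsW)^{-1}su\right).\tag{18}$$

Next we use $W-4\omega^2/a=W(\omega^2-L)/a$, together with $\|(\omega^2-L)su\|=O(\omega^2)$. This yields

$$k\tan\delta_{o,e}=\frac{4\omega^2}a\int_0^\infty s^2u_{o,e}^2\,dz+O(\omega^4/a^2).$$

Since $\|su_e\|=O(k)$, Eq. (18) also gives $\tan\delta_e=O(k\omega^2/a)$.

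Let $I=\int_{-\infty}^\infty s^2e^{2ikz}dz=2\pi k/\sinh\pi k$. The corresponding transforms of $s^2\tanh z$ and $s^4$ are $ikI$ and $\frac23\omega^2I$. It follows that $\int_0^\infty s^2(u_o^2-u_e^2)\,dz=I/6$, and so

$$\tan\delta_o-\tan\delta_e=\Lambda+O\!\left(\frac{\omega^4}{ka^2}\right),\qquad\Lambda=\frac{4\pi\omega^2}{3a\sinh\pi k}.$$

Because $L$ is reflectionless,

$$\mathcal R=\sin^2(\delta_o-\delta_e)=\frac{(\tan\delta_o-\tan\delta_e)^2}{(1+\tan^2\delta_o)(1+\tan^2\delta_e)}.$$

Put $\mathcal R_0=\Lambda^2/(1+\Lambda^2)$. The estimates above give $\mathcal R=\mathcal R_0[1+O(1/a)]$ uniformly for $0<k\le1$. For $k\ge1$ and $\omega\le a^{1/4}$, they give $|\mathcal R-\mathcal R_0|=O(\omega^3/a^3)$. For $\omega\ge a^{1/4}$ we use $\Sigma\le16\omega^2\le16\omega^{14}/a^3$.

Fix $T_0$ and let $T\le T_0$. Replacing $\Sigma$ by $8k^2\mathcal R_0$ in the region $k\ge1$ changes (6) by $O(a^{-3}e^{-\sqrt2/T})$. The region $k\le1$ contributes at least a constant times $a^{-2}Te^{-1/T}$. Therefore

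$$\eta=\frac{1+O(1/a)}{2\pi T}\int_0^\infty\frac{k^3\,dk}{\omega\sinh^2(\omega/2T)}\left[1+\left(\frac{3a\sinh\pi k}{4\pi\omega^2}\right)^2\right]^{-1},\tag{19}$$

with $\omega=\sqrt{1+k^2}$ and an error that is uniform in $0<T\le T_0$.

For $T\ll a^{-2}$, this reduces to the mirror law (9). At fixed $T$ and $a\to\infty$ it becomes the Born result

$$\eta\simeq\frac{8\pi}{9T}\left(\frac B{B_c}\right)^4\int_0^\infty\frac{k^3\omega^3\,dk}{\sinh^2\pi k\,\sinh^2(\omega/2T)}.\tag{20}$$

For $a^{-2}\ll T\ll1$, Eq. (20) gives $\eta\simeq32e^{-1/T}/(9\pi a^2)$. The planar result $\eta=0$ is the limit of infinite anisotropy, and this limit is not uniform in temperature.

#### 5. The crossover field

According to (3), a slowly moving soliton leaves the plane by $\theta=-2v(L+a)^{-1}s^2$. Its mass is therefore

$$M=S\left[1+2\int_{-\infty}^\infty s^2(L+a)^{-1}s^2\,dz\right].$$

Keeping only the bound state of $L$ gives a lower bound, and $L\ge-1$ gives an upper bound:

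$$\frac{\pi^2}{4(a-1)}\le\frac MS-1\le\frac8{3(a-1)}.\tag{21}$$

The divergence at $B_c$ reflects the known instability of the planar soliton [6].

For $B>B_c$ the stable soliton is $\mathbf n=(0,-\tanh\sqrt a\,z,\ \operatorname{sech}\sqrt a\,z)$ [5]. The gyroscopic coupling between the two fluctuations is proportional to $n_x$, which now vanishes. The two channels decouple, and each sees the reflectionless well $-2a\operatorname{sech}^2\sqrt a\,z$. Hence $\eta=0$ for $B>B_c$ at this order.

## IV. Dynamical structure factor

We now apply these results to a dilute gas of independent solitons of density $n_s$, with $T>T_N$ and $B<B_c$. For large $S$, each magnon changes the soliton momentum by a small fraction of its thermal value. The motion is then Brownian, with friction $\eta$ and a random force of strength $2\eta T$. The displacement $X(t)$ is Gaussian, with

$$\langle X^2\rangle=2D\left[|t|-\frac{1-e^{-\gamma|t|}}\gamma\right],\qquad D=\frac T\eta.$$

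The line shapes for such motion are standard [17,18]. What Sec. III supplies is the value of $\gamma$ and $D$ for the pure chain. We leave out the displacements caused by transmitted magnons, which do not relax the momentum [7,19].

The staggered component along the field has the form factor $\pi\operatorname{sech}(\pi q/2)$. Its time dependence is $\exp(-q^2\langle X^2\rangle/2)$. Put $y=Dq^2/\gamma$ and expand in powers of $e^{-\gamma|t|}$. With the normalization of Ref. [3], we obtain for all $q\neq0$

$$\mathcal S^\parallel(q,\omega)=\frac{n_sS^2}2\operatorname{sech}^2\frac{\pi q}2\;e^y\sum_{j=0}^\infty\frac{(-y)^j}{j!}\,\frac{(j+y)\gamma}{(j+y)^2\gamma^2+\omega^2}.\tag{22}$$

For $y\gg1$ this is the ballistic Gaussian. For $y\ll1$ it is a Lorentzian of half width $Dq^2$, where Ref. [3] predicts a Gaussian above $T_N$. The elastic term $\delta(\omega)$ found there for damped solitons is absent once the random force is included.

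Where (9) applies, the diffusion constant in ordinary units, with lengths in lattice spacings, is

$$D\simeq\frac{\pi J^2S^2}{\hbar\,g\mu_BB}\exp\frac{g\mu_BB}{k_BT}.\tag{23}$$

The transverse component $n_y$ changes sign at each soliton. The number of world lines that separate $(0,0)$ from $(z,t)$ is a Poisson variable with mean $n_s\langle|z-X(t)|\rangle$. Therefore

$$\langle n_y(z,t)\,n_y(0,0)\rangle=\exp\left[-2n_s\langle|z-X(t)|\rangle\right].$$

Let $\ell=\sqrt{MT}/\eta$ be the mean free path. If $n_s\ell\gg1$, the autocorrelation decays exponentially, as in the ballistic theory. If $n_s\ell\ll1$, it decays as $\exp(-4n_s\sqrt{Dt/\pi})$.

The classical soliton energy is $S$ in our units. Up to powers of $T$, we thus have $n_s\propto e^{-S/T}$, while (9) gives $\ell\propto e^{1/T}$. Hence

$$n_s\ell\propto e^{-(S-1)/T}.\tag{24}$$

For large $S$, a pure isolated chain therefore becomes diffusive on cooling, even though the mean free path grows. In the real compound, three-dimensional order limits how far $T$ can be lowered with $B_\perp=0$. There $\ell$ should be evaluated from (17) or (19).

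## V. Conclusions

The infinite mobility of the SG soliton in TMMC is a property of the planar approximation. Once the out-of-plane spin waves are included, the planar soliton has a positive friction on both sides of $T_N$ for every $B<B_c$. Apart from finitely many values of the anisotropy, it obeys the same mirror law (9) at low temperature in both cases. Above $T_N$ there is at most one exceptional field, and the friction is given at all fields by (6), (16) and (17), and at weak fields by (19). The onset of dissipation at $T_N$ predicted by the planar theory is thus absent. The change between damped and ballistic motion takes place instead at the crossover field $B_c$.

These results hold for the continuum model at leading order in $1/S$. Lattice effects, impurities and inelastic magnon processes are not included, and they can damp the soliton even for $B>B_c$. We have not determined whether the exceptional values actually occur, although the friction remains positive if they do. The field dependence of the central peak width, given by (19) and (22), offers a direct experimental test.

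## References

1. H.-J. Mikeska and M. Steiner, Adv. Phys. **40**, 191 (1991).
2. H.-J. Mikeska, J. Phys. C **13**, 2913 (1980).
3. A. Villares Ferrer, A. O. Caldeira and A. S. T. Pires, arXiv:cond-mat/0005474.
4. A. H. Castro Neto and A. O. Caldeira, Phys. Rev. E **48**, 4037 (1993).
5. I. Harada, K. Sasaki and H. Shiba, Solid State Commun. **40**, 29 (1981).
6. N. Flüggen and H.-J. Mikeska, Solid State Commun. **48**, 293 (1983); G. M. Wysin, A. R. Bishop and J. Oitmaa, J. Phys. C **19**, 221 (1986); M. E. Gouvêa and A. S. T. Pires, Phys. Rev. B **34**, 306 (1986).
7. B. A. Ivanov and A. K. Kolezhuk, Low Temp. Phys. **21**, 275 (1995).
8. S. K. Kim, Y. Tserkovnyak and O. Tchernyshyov, arXiv:1406.6051.
9. P. Shen, Y. Tserkovnyak and S. K. Kim, arXiv:2002.11777.
10. S. K. Kim, O. Tchernyshyov, V. Galitski and Y. Tserkovnyak, arXiv:1712.06578.
11. J. Evslin and H. Liu, arXiv:2402.17968.
12. J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. **103**, 177 (1986); V. M. Goncharenko and A. P. Veselov, J. Phys. A **31**, 5315 (1998).
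13. A. F. Andreev and V. I. Marchenko, Sov. Phys. Usp. **23**, 21 (1980).
14. A. H. Castro Neto and M. P. A. Fisher, Phys. Rev. B **53**, 9713 (1996); P. O. Fedichev, A. E. Muryshev and G. V. Shlyapnikov, arXiv:cond-mat/9905062.
15. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 4.
16. V. Bargmann, Proc. Natl. Acad. Sci. USA **38**, 961 (1952).
17. K. S. Singwi and A. Sjölander, Phys. Rev. **119**, 863 (1960).
18. K. Sasaki and K. Maki, Phys. Rev. B **35**, 257 (1987).
19. Y. Wada and J. R. Schrieffer, Phys. Rev. B **18**, 3897 (1978).
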